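\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Unity}{Unity}[section]
\newtheorem{dfn}[Unity]{Definition}
\newtheorem{prob}[Unity]{Problem}
\newtheorem{const}[Unity]{Construction}
\newtheorem{claim}{Claim}

\theoremstyle{plain}
\newtheorem{thm}[Unity]{Theorem}
\newtheorem{prop}[Unity]{Proposition}
\newtheorem{lem}[Unity]{Lemma}
\newtheorem{cor}[Unity]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Stability of the Mukai inequality]{Stability of the Mukai inequality for Fano manifolds without small contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mukai's conjecture; Fano manifolds; Picard number; pseudo-index; extremal rays.}
\subjclass[2020]{14J45, 14E30, 14N35.}

\begin{abstract}
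For a Fano $n$-fold $X$ with Picard number $\rho_X$ and pseudo-index $i_X\ge2$, the integer $\delta=n-\rho_X(i_X-1)$ is now known to be non-negative, and the cases $\delta=0,1$ are classified. We treat all values of $\delta$ when $X$ has no small contractions. We show that $X$ is then the product of a power of $\PP^{i_X-1}$ and a Fano manifold of dimension at most $(4i_X-2)\delta$. This bound is optimal up to a factor $2$.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold is a smooth complex projective variety $X$ such that $-K_X$ is ample. Its pseudo-index $i_X$ is the least anti-canonical degree of a rational curve on $X$. The following statement was conjectured by S.\ Mukai for the index (\cite{Mu}), and by L.\ Bonavero, C.\ Casagrande, O.\ Debarre, and S.\ Druel for the pseudo-index (\cite{BCDD}).

\begin{thm}[{\cite{OA}}]\label{GM}
A Fano $n$-fold $X$ with Picard number $\rho_X$ satisfies $\rho_X(i_X-1)\le n$, and equality characterizes $(\PP^{i_X-1})^{\rho_X}$.
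\end{thm}

OpenAI proved Theorem \ref{GM} in 2026 by means of quantum cohomology. Earlier work had settled, among others, these cases:
\begin{itemize}
\item $n\le4$, in 2003 (\cite{BCDD}), and $n=5$, in 2004 (\cite{ACO});
\item $X$ toric, in 2006 (\cite{Ca1}), and $X$ spherical, in 2025 (\cite{GHP});
\item $i_X\ge\frac{n+3}{3}$, in 2010 (\cite{NO1}), and $i_X>\frac n3$, in 2012 (\cite{No});
\item $n=6$, when $X$ has a contraction of fiber type or has no small contractions, by T.\ Suzuki in 2017 (\cite{Su}).
\end{itemize}

The next question is whether the characterization in Theorem \ref{GM} is stable. The \emph{defect} $\delta=n-\rho_X(i_X-1)$ does not change when $X$ is multiplied by $\PP^{i_X-1}$, so the question takes the following form.

\begin{prob}\label{prob}
Suppose that $i_X\ge2$. Is $X$ the product of a power of $\PP^{i_X-1}$ and a Fano manifold whose dimension is bounded in terms of $i_X$ and $\delta$?
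\end{prob}

Theorem \ref{GM} is the case $\delta=0$. For $\delta=1$, K.\ Fujita conjectured a complete list (\cite{Fu}), which D.\ Li has recently confirmed (\cite{Li}). We solve Problem \ref{prob} for every $\delta$, with a linear bound, when $X$ has no small contractions.

\begin{thm}\label{main}
Let $X$ be a Fano $n$-fold, let $i$ be an integer with $2\le i\le i_X$, and set $\delta:=n-\rho_X(i-1)$.
\begin{enumerate}
\item Let $s$ be the dimension of the span of the small extremal rays, and $u$ the dimension of the span of the dominating families of rational curves of anti-canonical degree $i$. Then
$$\rho_X\le\Bigl(2+\frac1{i-1}\Bigr)\delta+s+u.$$
\item If $X$ has no small contractions, then $X\cong(\PP^{i-1})^k\times Y$ for some $k\ge0$, where $Y$ is a point or a Fano manifold with
$$\dim Y\le(4i-2)\delta\quad\text{and}\quad\rho_Y\le5\delta.$$
\item If every extremal ray of $X$ is of fiber type, then {\rm(2)} holds with $\dim Y\le(2i-1)\delta$ and $\rho_Y\le2\delta$.
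\end{enumerate}
\end{thm}

By (2) and \cite{KMM}, for fixed $i$ and $\delta$, Fano manifolds without small contractions form finitely many deformation families up to factors $\PP^{i-1}$. Those with no such factor satisfy $\rho_X(i-\frac45)\le n$, which improves the coefficient in Theorem \ref{GM}. The manifolds $\PP(T_{\PP^i})^{\delta}$ have defect $\delta$ and dimension $(2i-1)\delta$. Hence (3) is sharp, and the bound on $\dim Y$ in (2) is optimal up to a factor $2$. For $n=6$, $i=2$ and $s=u=0$, part (1) gives the bound $\rho_X\le4$ of \cite[Theorem 1.3(2)]{Su}. We do not know whether the assumption on small contractions can be removed from (2).

The proof has two parts. In Section 2 we show that every subvariety $Y\subset X$ satisfies
$$\dim Y-(i-1)\dim N_1(Y,X)\le\delta .$$
When $Y$ is a point this is the inequality of Theorem \ref{GM}, and when $Y$ is a divisor it follows from a theorem of Casagrande (\cite{Ca2}). We take the quantum operators and the positivity of point descendants from \cite{OA}, and replace the spectral argument given there by one that can start from any subvariety. In Sections 3 and 4 we use chains of extremal fibers to construct subvarieties for which the left-hand side is large. This part develops the estimates for chains in \cite{BCDD} and \cite{ACO}. It also uses the oriented graph of exceptional divisors, an idea due to V.\ V.\ Nikulin (\cite{Ni}).

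\section{Families of rational curves}

In the rest of the paper, $X$ is a Fano $n$-fold, $i$ is an integer with $2\le i\le i_X$, and $\delta=n-\rho_X(i-1)$. Subvarieties are closed and irreducible.

\begin{dfn}
A \emph{family of rational curves} is an irreducible component of ${\rm RatCurves}^n(X)$. It is \emph{dominating} if its curves cover a dense subset of $X$, and \emph{unsplit} if it is proper. A family of anti-canonical degree $i$ is always unsplit.

We write $N_1(X)$ and $N^1(X)$ for the real vector spaces of numerical classes of curves and of divisors. For a closed subset $Y\subset X$, the classes of curves in $Y$ span a subspace $N_1(Y,X)\subset N_1(X)$. The \emph{excess} of a subvariety $Y$ is
$$e(Y):=\dim Y-(i-1)\dim N_1(Y,X).$$
A point has excess $0$, and $e(X)=\delta$.
\end{dfn}

\begin{lem}[{cf.\ \cite{BCD} and \cite{NO2}}]\label{extremal}
If $X$ has no small contractions, then the class $\beta$ of an unsplit dominating family spans an extremal ray of fiber type.
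\end{lem}

\begin{proof}
By \cite[Lemma 2.2]{NO2}, there are a divisor $D$ with $D\cdot\beta=0$ and a closed set $B$ of codimension at least $2$ such that $D\cdot C>0$ for every curve $C\not\subset B$ whose class is not proportional to $\beta$. Every extremal ray contains the class of a curve not lying in $B$. Thus $D$ is positive on all extremal rays that do not contain $\beta$, and so some ray contains $\beta$. Its curves cover $X$.
\end{proof}

\begin{dfn}[{see \cite[Section 2]{OA}}]
Let $\Lambda\subset N_1(X)$ be the lattice of integral classes, and put $d_\beta:=-K_X\cdot\beta$. Let $H:=\bigoplus_pH^{2p}(X,\mathbb C)$. For $0\ne\beta\in\Lambda$, define $A_\beta\in{\rm End}(H)$ by the genus $0$ two-point Gromov--Witten invariants:
$$\int_XA_\beta(a)\cup b=\langle a,b\rangle_\beta .$$
The operator $A_\beta$ lowers $p$ by $d_\beta-1$. It is non-zero for only finitely many $\beta$, and these are effective with $d_\beta\ge i$.

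Let $\mathcal O:=\mathbb C[\Lambda]$, with monomials $q^\beta$. For $D\in N^1(X)$, let $\partial_D$ be the derivation with $\partial_Dq^\beta=(D\cdot\beta)q^\beta$. On $H\otimes\mathcal O$ we set
$$D*:=D+\sum_\beta(D\cdot\beta)q^\beta A_\beta,\qquad\nabla_D:=\partial_D-D*,$$
where $D$ acts by cup product.
\end{dfn}

The operators $D*$ are the small quantum multiplications by divisors. They commute, and hence so do the $\nabla_D$. The coefficient of $q^\beta$ in $[D*,(-K_X)*]=0$ shows that
\begin{equation}\label{comm}
d_\beta\,[D,A_\beta]=-\sum_{\beta'+\beta''=\beta}(D\cdot\beta')\,d_{\beta''}\,[A_{\beta'},A_{\beta''}]\qquad\text{if }D\cdot\beta=0.
\end{equation}
The next statement is the only result of \cite{OA} that we use.

\begin{thm}[{\cite[Lemma 2.1, Proposition 3.1, and Lemma 3.3]{OA}}]\label{input}
There is a formal series $\sigma=\sum_\beta q^\beta v_\beta$, indexed by the effective classes, with $v_\beta\in H$ and $v_0$ the class $\pt$ of a point, such that
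\begin{itemize}
\item $\nabla_D\sigma=0$ for every $D\in N^1(X)$,
\item the classes $\beta$ with $\int_Xv_\beta\ne0$ are Zariski dense in $N_1(X)\otimes\mathbb C$.
\end{itemize}
\end{thm}

Here $\int_Xv_\beta$ is the descendant $\langle\tau_{d_\beta-2}(\pt)\rangle_\beta$. It is positive for the classes of free rational curves, and these classes are Zariski dense.

\begin{prop}\label{word}
For every subvariety $Y\subset X$ there are classes $\beta_1,\dots,\beta_k$, with $k\ge0$, such that
$$A_{\beta_k}\cdots A_{\beta_1}[Y]\ne0\quad\text{and}\quad N_1(Y,X)+\mathbb R\beta_1+\dots+\mathbb R\beta_k=N_1(X).$$
\end{prop}

\begin{proof}
For a sequence $w=(\beta_1,\dots,\beta_k)$, put $y_w:=A_{\beta_k}\cdots A_{\beta_1}[Y]$. Since $i\ge2$, only finitely many $w$ have $y_w\ne0$. Suppose that the assertion is false. Then for each such $w$ there is a non-zero $D_w\in N^1(X)$ which vanishes on $N_1(Y,X)$ and on $\beta_1,\dots,\beta_k$.

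The class $D_w$ is numerically trivial on a resolution of $Y$, so $D_w\cup[Y]=0$. Moving $D_w$ past the operators $A_{\beta_j}$ by \eqref{comm}, we find that $\nabla_{D_w}y_w$ is an $\mathcal O$-linear combination of elements $y_{w'}$ with $w'$ of length $k+1$.

List the non-zero $y_w$ in order of non-increasing length. Let $\mathcal N_j\subset H\otimes\mathcal O$ be the smallest $\mathcal O$-submodule which contains the first $j$ of them and is stable under all $\nabla_D$. Let $\mathcal N$ be the last of these modules. It contains $[Y]$.

\smallskip
\emph{Step 1.} The operators $\nabla_D$ act on $\mathcal O$-linear forms $\lambda:H\otimes\mathcal O\to\mathcal O$ by
$$(\nabla_D\lambda)(a)=\partial_D(\lambda(a))-\lambda(\nabla_Da).$$
We claim that for every $\lambda$ there is a non-zero polynomial $P\in{\rm Sym}(N^1(X)\otimes\mathbb C)$ such that $P(\nabla)\lambda$ vanishes on $\mathcal N$.

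By induction it suffices to pass from a form $\lambda$ vanishing on $\mathcal N_{j-1}$ to one vanishing on $\mathcal N_j$. Let $y_w$ be the $j$-th element of the list, and put $D:=D_w$. We have $\nabla_Dy_w\in\mathcal N_{j-1}$. The quotient $\mathcal N_j/\mathcal N_{j-1}$ is spanned by the elements $q^\beta\nabla_{D_1}\cdots\nabla_{D_m}y_w$, and $\nabla_D$ acts on such an element by the scalar $D\cdot\beta$. As $\mathcal O$ is noetherian, the quotient has finitely many $\mathcal O$-generators $a_l$ with $\nabla_Da_l=c_la_l$ and $c_l\in\mathbb R$. For a polynomial $p$ in one variable,
$$(p(\nabla_D)\lambda)(a_l)=p(\partial_D-c_l)\bigl(\lambda(a_l)\bigr).$$
Each $\lambda(a_l)$ has finitely many monomials, so some non-zero $p$ makes all these expressions vanish. This proves the claim.

\smallskip
\emph{Step 2.} Choose an ample real class $\omega$ such that $\beta\mapsto\omega\cdot\beta$ is injective on $\Lambda$. Let $\mathbb K$ be the field of series $\sum c_\beta q^\beta$ which have only finitely many terms with $\omega\cdot\beta$ below any given bound. We order the terms by $\omega\cdot\beta$. We claim that $\sigma$ lies in the subspace $\mathbb K\mathcal N\subset H\otimes\mathbb K$.

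Let $H_0\subset H$ be the subspace consisting of $0$ and the leading coefficients of the non-zero elements of $\mathbb K\mathcal N$. For $b\in H$ we have
\begin{equation}\label{lead}
\nabla_\omega(q^\beta b+\text{higher terms})=q^\beta\bigl((\omega\cdot\beta)b-\omega\cup b\bigr)+\text{higher terms}.
\end{equation}
Hence $H_0$ is stable under cup product with $\omega$. It contains $[Y]$, so it contains $\pt$.

Choose a complement $H_1$ of $H_0$ in $H$, and elements of $\mathbb K\mathcal N$ with leading exponent $0$ whose leading coefficients form a basis of $H_0$. Together with a basis of $H_1$, they form a basis over the valuation ring of $\mathbb K$. Since $\pt\in H_0$, we can write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0\in\mathbb K\mathcal N$ and $\sigma_1\in H_1\otimes\mathbb K$ has only terms with $\omega\cdot\beta>0$. Suppose that $\sigma_1\neq0$, and let $q^\beta b$ be its leading term. As $\nabla_\omega\sigma_1=-\nabla_\omega\sigma_0\in\mathbb K\mathcal N$, formula \eqref{lead} gives $(\omega\cdot\beta)b-\omega\cup b\in H_0$. Cup product with $\omega$ is nilpotent on $H/H_0$, so $b\in H_0$. This is impossible, and therefore $\sigma=\sigma_0$.

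\smallskip
Now take $P$ as in Step 1 for $\lambda=\int_X$. Step 2 and the equations $\nabla_D\sigma=0$ give
$$0=(P(\nabla)\lambda)(\sigma)=P(\partial)\bigl(\lambda(\sigma)\bigr)=\sum_\beta P(\beta)\Bigl(\int_Xv_\beta\Bigr)q^\beta .$$
This contradicts the density in Theorem \ref{input}.
\end{proof}

\begin{cor}\label{excess}
Every subvariety $Y\subset X$ satisfies $e(Y)\le\delta$, that is,
$${\rm codim}_XY\ge(i-1)\bigl(\rho_X-\dim N_1(Y,X)\bigr).$$
If equality holds and $Y\ne X$, then $X$ has a dominating family of rational curves of anti-canonical degree $i$ whose class is not in $N_1(Y,X)$.
\end{cor}

\begin{proof}
With the classes of Proposition \ref{word}, we have
$${\rm codim}_XY\ge\sum_{j=1}^k(d_{\beta_j}-1)\ge(i-1)k\ge(i-1)\bigl(\rho_X-\dim N_1(Y,X)\bigr).$$
Suppose that equality holds and $Y\ne X$. Then $k\ge1$, every $d_{\beta_j}$ equals $i$, and the $\beta_j$ are independent modulo $N_1(Y,X)$. Moreover $A_{\beta_k}\cdots A_{\beta_1}[Y]$ is a non-zero element of $H^0(X,\mathbb C)$. Hence a stable map of class $\beta_k$ passes through every point of $X$. As $d_{\beta_k}=i$, its image is an irreducible rational curve of class $\beta_k$.
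\end{proof}

\section{Fano manifolds}

\begin{dfn}
The cone of curves $NE(X)$ is polyhedral, and each face $\Phi$ has a contraction $\varphi_\Phi:X\to X_\Phi$. We call $\Phi$ \emph{birational} or \emph{of fiber type} according to the type of $\varphi_\Phi$. A \emph{ray} always means an extremal ray. A birational ray $R$ is \emph{divisorial} if its exceptional locus is a prime divisor $E_R$, and \emph{small} otherwise. To say that $X$ has no small contractions means that it has no small rays.

If $R$ is not small, $f_R$ denotes the dimension of a general non-trivial fiber of $\varphi_R$. Then every component of every non-trivial fiber has dimension at least $f_R$. If $R$ is divisorial, then $E_R\cdot R<0$, and $D\cdot R\ge0$ for all prime divisors $D\ne E_R$.
\end{dfn}

\begin{lem}\label{length}
If $R$ is of fiber type, then $f_R\ge i-1$. If $R$ is divisorial, then $f_R\ge i$, and in case of equality $R$ contains a curve $C$ with $E_R\cdot C=-1$.
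\end{lem}

\begin{proof}
In the first case a general fiber is a Fano manifold of pseudo-index at least $i$, so its dimension is at least $i-1$.

In the second case let $x\in E_R$ be general. By \cite{Ka} it lies on a rational curve $C$ of $R$, which we choose of minimal degree. As $E_R$ is a local complete intersection, \cite[II Theorem 1.3]{Ko} shows that the deformations of $C$ in $E_R$ through $x$ form a family of dimension at least $-K_{E_R}\cdot C-2$. This family is proper by minimality. By bend-and-break, its curves sweep out a subset of the fiber of dimension at least $-K_{E_R}\cdot C-1$. Thus $f_R\ge i-1-E_R\cdot C$.
\end{proof}

\begin{dfn}
We call a non-small ray \emph{short} if equality holds in Lemma \ref{length}. For a short ray $Q$ of fiber type we put
$$\xi_Q:=-K_X+\varphi_Q^*K_{X_Q}.$$
This is defined because $X_Q$ is $\mathbb Q$-factorial, and $\xi_Q\cdot Q>0$.
\end{dfn}

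For such a ray, let $X_Q^\circ\subset X_Q$ be the open set over which the fibers have dimension $i-1$. Its complement has codimension at least $2$. By \cite[Theorem 1.3]{HN}, an equidimensional elementary Mori contraction of fiber type of a quasi-projective manifold, whose length exceeds the fiber dimension by one, is a projective bundle. So $X_Q^\circ$ is smooth and $\varphi_Q$ is a $\PP^{i-1}$-bundle over it. The relative anti-canonical class of a projective bundle over a curve has top self-intersection zero. Hence
\begin{equation}\label{xi}
\xi_Q^{\,i}\cdot\varphi_Q^{-1}(B)=0\qquad\text{for every complete curve }B\subset X_Q^\circ .
\end{equation}

\begin{lem}\label{product}
Let $Q$ be a short ray of fiber type. If $\xi_Q$ is nef, then $X\cong X_Q\times\PP^{i-1}$.
\end{lem}

\begin{proof}
We may assume $\dim X_Q>0$. Let $\psi:X\to Z$ be the contraction defined by $\xi_Q$. It is finite on the fibers of $\varphi_Q$. By \eqref{xi}, all fibers of $\varphi_Q$ over an irreducible complete curve in $X_Q^\circ$ have the same image in $Z$. Two general points of $X_Q$ lie on such a curve, so $\dim Z=i-1$. It follows that $X_Q^\circ=X_Q$.

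A general fiber $G$ of $\psi$ is finite and surjective over $X_Q$, and
$$K_G=K_X|_G\equiv(\varphi_Q^*K_{X_Q})|_G .$$
Hence $G\to X_Q$ is \'etale. It is an isomorphism because $X_Q$ is rationally connected, and so simply connected. Thus $(\varphi_Q,\psi):X\to X_Q\times Z$ is finite and birational, and is an isomorphism. In particular $Z\cong\PP^{i-1}$.
\end{proof}

\begin{dfn}
Let $\A$ be a set of rays, and $\spn\A\subset N_1(X)$ its linear span. For a closed subset $Z\subset X$, put
$$Z_0:=Z,\qquad Z_{k+1}:=Z_k\cup\bigcup_{R\in\A}\varphi_R^{-1}(\varphi_R(Z_k)),\qquad[Z]_\A:=\bigcup_kZ_k,$$
and $\dim[Z]_\A:=\max_k\dim Z_k$. The sets $[x]_\A$, for $x\in X$, are the classes of an equivalence relation.
\end{dfn}

\begin{lem}[{cf.\ \cite[Lemmas 5.1 and 5.4]{ACO}}]\label{chain}
Let $\A$ be a set of rays and $F\subset X$ a subvariety.
\begin{enumerate}
\item If $D\in N^1(X)$ vanishes on $\spn\A$ and is nef on $F$, then it is non-negative on every curve in $[F]_\A$. In particular, every curve in a class $[x]_\A$ has its numerical class in $\spn\A$.
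\item Suppose that $\dim[x]_\A\ge d$ for all $x\in F$. Then either $\dim[F]_\A\ge d+\dim F$, or $F$ is covered by curves whose classes lie in $\spn\A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $R\in\A$, the class $D$ is pulled back from $X_R$. So if $D$ is nef on a closed set $Z$, it is nef on $\varphi_R^{-1}(\varphi_R(Z))$. This proves the first part of (1). For the second, take $F=\{x\}$ and use both $D$ and $-D$.

For (2), consider the closed sets $I_k:=\{(x,y)\in F\times X\mid y\in\{x\}_k\}$. Since $\mathbb C$ is uncountable, some $I_k$ has a component $I$ which maps onto $F$ and has dimension at least $d+\dim F$. If the second projection of $I$ is generically finite, the inequality follows. Otherwise $I$ is covered by curves on which $y$ is constant. Their images cover $F$, and each of them lies in a class $[y]_\A$. We conclude by (1).
\end{proof}

\begin{const}\label{const}
Let $\mathscr S$ be a set of exceptional divisors of divisorial rays such that
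$$\Sigma:=\bigcap_{E\in\mathscr S}E$$
is non-empty. If $\mathscr S$ is empty, then $\Sigma=X$. We say that a non-small ray $R$ is
\begin{itemize}
\item \emph{neutral} if $E\cdot R\le0$ for all $E\in\mathscr S$,
\item \emph{admissible} if it is neutral, or if it is divisorial and $E\cdot R>0$ for exactly one $E\in\mathscr S$.
\end{itemize}
If $E\cdot R\le0$, then every fiber of $\varphi_R$ which meets $E$ is contained in $E$. So for neutral $R$, the set $\Sigma$ is a union of fibers of $\varphi_R$. For admissible $R$, put $g_R:=f_R$ if $R$ is neutral, and $g_R:=f_R-1$ otherwise. By Lemma \ref{length}, $g_R\ge i-1$.

A set $\A$ of rays is \emph{visible} if, for all $x\in\Sigma$ and $R\in\A$, the set $\Sigma\cap[x]_\A$ contains a curve of $R$. A non-small ray $R$ is \emph{available} for $\A$ if one of the following holds:
\begin{itemize}
\item $R$ is of fiber type,
\item $E_R\in\mathscr S$,
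\item $E_R$ does not vanish on $\spn\A$.
\end{itemize}
Finally, set
$$d(\A):=\min_{x\in\Sigma}\dim[x]_\A,\qquad e(\A):=d(\A)-(i-1)\dim\spn\A .$$
The empty set is visible, and $e(\emptyset)=0$. Lemma \ref{chain}(1) and Corollary \ref{excess} give
\begin{equation}\label{bound}
e(\A)\le\delta .
\end{equation}
\end{const}

The next two lemmas enlarge a visible set without lowering $e(\A)$, and tell when $e(\A)$ increases.

\begin{lem}\label{add}
Let $\A$ be visible, let $R$ be admissible and available for $\A$, and put $\A':=\A\cup\{R\}$.
\begin{enumerate}
\item For every $x\in\Sigma$, the set $\Sigma\cap[x]_{\A'}$ contains a subvariety $F$ of a fiber of $\varphi_R$ with $\dim F\ge g_R$. In particular, $\A'$ is visible.
\item If $R\not\subset\spn\A$, then $e(\A')\ge e(\A)+g_R-(i-1)\ge e(\A)$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a point $y\in\Sigma\cap[x]_\A$ on a non-trivial fiber of $\varphi_R$. Indeed, in the first two cases of availability we take $y=x$. In the third, visibility provides a curve in $\Sigma\cap[x]_\A$ on which $E_R$ has non-zero degree.

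Let $F'$ be a component of that fiber through $y$. It lies in every $E\in\mathscr S$ with $E\cdot R\le0$. So a component $F$ of $F'\cap\Sigma$ has dimension at least $g_R\ge1$, which proves (1). If $R\not\subset\spn\A$, then Lemma \ref{chain}(2), applied to $F$ and $\A$, gives $d(\A')\ge d(\A)+g_R$.
\end{proof}

\begin{lem}\label{twist}
Let $\A$ be visible, and let $Q\not\subset\spn\A$ be a neutral short ray of fiber type. If $\xi_Q$ does not vanish on $\spn\A$, then $e(\A\cup\{Q\})>e(\A)$.
\end{lem}

\begin{proof}
Choose $R\in\A$ with $\xi_Q\cdot R\ne0$. Given $x\in\Sigma$, take a curve $C\subset\Sigma\cap[x]_\A$ of $R$, and put $B:=\varphi_Q(C)$ and $T:=\varphi_Q^{-1}(B)$. Then $T\subset\Sigma\cap[x]_{\A\cup\{Q\}}$, so it is enough to show that $\dim[T]_\A\ge d(\A)+i$.

If a fiber of $\varphi_Q$ over $B$ has a component of dimension at least $i$, we apply Lemma \ref{chain}(2) to that component. Otherwise $B\subset X_Q^\circ$, and $T$ is irreducible of dimension $i$. If the inequality fails, then $T$ is covered by curves with classes in $\spn\A$. Since $N_1(T,X)$ is spanned by $Q$ and $R$, these curves belong to $R$. Hence the pull-back $L$ of an ample divisor on $X_R$ satisfies $L^i\cdot T=0$.

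The normalization of $T$ is a $\PP^{i-1}$-bundle over a smooth curve. On it we can write $L\equiv a\xi_Q+b\,\mathfrak f$, where $\mathfrak f$ is a fiber and $a>0$. By \eqref{xi}, the equation $L^i\cdot T=0$ forces $b=0$. Then $L\cdot C=0$ gives $\xi_Q\cdot C=0$, contrary to the choice of $R$.
\end{proof}

\section{Main results}

We first bound the dimension and the codimension of a maximal birational face. We then bound the span of the rays of fiber type.

\begin{dfn}
For rays $R$ and $R'$, write $R\to R'$ if $R$ is divisorial and $E_R\cdot R'\ne0$. This makes any set $\mathscr D$ of rays into an oriented graph. A \emph{terminal class} of $\mathscr D$ is a minimal non-empty subset from which no arrow leaves.

Distinct terminal classes are disjoint. Every ray of $\mathscr D$ has an oriented path into some terminal class, and then to every member of that class. If $K$ is terminal and $R\in K$ is divisorial, then $E_R$ vanishes on all rays of $\mathscr D\setminus K$.
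\end{dfn}

\begin{prop}\label{bir}
Let $\Phi$ be a birational face, and $\mathscr D$ the set of its divisorial rays. Then
$$\dim\spn{\mathscr D}\le\frac{i}{i-1}\,\delta .$$
\end{prop}

\begin{proof}
Let $K_1,\dots,K_p$ be the terminal classes of $\mathscr D$.

\begin{claim}\label{c1}
Each $K_a$ contains a ray $R_a$ whose divisor $E_a:=E_{R_a}$ is non-positive on all short rays of $\mathscr D$.
\end{claim}

Suppose not. Then each divisor of a ray of $K_a$ is positive on a short ray of $K_a$, which has a different exceptional divisor. Following these relations until a divisor repeats, we find short rays with distinct divisors $D_1,\dots,D_m$ and curves $C_1,\dots,C_m$ such that
$$D_j\cdot C_j=-1,\qquad D_j\cdot C_{j+1}\ge1\qquad(j\in\mathbb Z/m).$$
Here we have used Lemma \ref{length}. Every prime divisor is then non-negative on $c:=C_1+\dots+C_m$, so every big divisor is positive on $c$. But the pull-back of an ample divisor on $X_\Phi$ is big and vanishes on $c$. This proves Claim \ref{c1}.

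Choose $t:=\dim\spn{\mathscr D}$ independent rays in $\mathscr D$. Assign each of them to a terminal class to which it has a path, and let $t_a$ be the number assigned to $K_a$. Renumber so that $t_1\ge\dots\ge t_p$, and put $t_{p+1}:=0$. Go through $E_1,\dots,E_p$ in order, and put $E_a$ into $\mathscr S$ if it meets the intersection of the divisors already in $\mathscr S$. Then $\Sigma\ne\emptyset$.

\begin{claim}\label{c2}
$\sum_{E_a\in\mathscr S}t_a\ge\frac{i-1}{i}\,t$.
\end{claim}

Let $m_a$ be the number of members of $\mathscr S$ among $E_1,\dots,E_a$, and let $Y$ be a component of their intersection. Then ${\rm codim}_XY\le m_a$. The other $a-m_a$ divisors are disjoint from $Y$, so they vanish on $N_1(Y,X)$. Their classes are independent, since the matrix $(E_b\cdot R_c)$ is diagonal with negative diagonal entries. Corollary \ref{excess} gives $m_a\ge(i-1)(a-m_a)$, that is, $m_a\ge\frac{i-1}{i}a$. Hence
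$$\sum_{E_a\in\mathscr S}t_a=\sum_{a=1}^p(t_a-t_{a+1})m_a\ge\frac{i-1}{i}\sum_{a=1}^p(t_a-t_{a+1})a=\frac{i-1}{i}\,t,$$
which proves Claim \ref{c2}.

We now use Construction \ref{const}. Every $R\in\mathscr D$ is admissible, because $E_a\cdot R\ne0$ implies $R\in K_a$. By Claim \ref{c1} the short rays of $\mathscr D$ are neutral, so $g_R\ge i$ for all $R\in\mathscr D$. Let $\A\subset\mathscr D$ be maximal among the visible sets with $e(\A)\ge\dim\spn\A$. By Lemma \ref{add}, every available ray of $\mathscr D$ lies in $\spn\A$. Also, if $R\to R'$ and $R'\subset\spn\A$, then $R$ is available. So $\spn\A$ contains every ray of $\mathscr D$ which has a path to some $R_a$ with $E_a\in\mathscr S$. By \eqref{bound} and Claim \ref{c2},
\[\delta\ge e(\A)\ge\dim\spn\A\ge\frac{i-1}{i}\,t .\qedhere\]
\end{proof}

\begin{prop}\label{flag}
Let $\Phi_0$ be a maximal birational face, possibly zero, and let $u$ be as in Theorem \ref{main}. Then $\rho_X-\dim\Phi_0\le\delta+u$.
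\end{prop}

\begin{proof}
Choose faces $\Phi_0\subset\Phi_1\subset\dots\subset\Phi_m=NE(X)$ whose dimensions increase by one, so that $m=\rho_X-\dim\Phi_0$. Let $G_j$ be the fiber of $\varphi_{\Phi_j}$ through a general point $x$. Then
$$\{x\}=G_0\subset G_1\subset\dots\subset G_m=X.$$
These inclusions are strict. Indeed, $\Phi_j$ has a face $\Psi\supsetneq\Phi_0$ with $\Psi\cap\Phi_{j-1}=\Phi_0$. By maximality of $\Phi_0$, the face $\Psi$ is of fiber type. So $x$ lies on a curve whose class is in $\Psi\setminus\Phi_0$, and this curve is contained in $G_j$ but not in $G_{j-1}$.

For $j\ge1$, the fiber $G_j$ is a Fano manifold with trivial normal bundle and pseudo-index at least $i$. Consider the surjection
\begin{equation}\label{surj}
N_1(G_j)/N_1(G_{j-1},G_j)\longrightarrow N_1(G_j,X)/N_1(G_{j-1},X).
\end{equation}
By Corollary \ref{excess} on $G_j$, the number $\dim G_j-\dim G_{j-1}$ is at least $i-1$ times the dimension of the source. Hence $e(G_j)\ge e(G_{j-1})$.

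Suppose that $e(G_j)=e(G_{j-1})$. Then \eqref{surj} is bijective, and equality holds in Corollary \ref{excess} on $G_j$. So $G_j$ has a free rational curve of anti-canonical degree $i$ whose class in $N_1(X)$ lies in $N_1(G_j,X)\setminus N_1(G_{j-1},X)$. This curve is also free in $X$, so it belongs to a dominating family. The classes obtained for different $j$ are independent. Thus equality occurs for at most $u$ indices $j$. As $e(G_0)=0$ and $e(G_m)=\delta$, strict inequality occurs for at most $\delta$ indices.
\end{proof}

\begin{cor}[{Theorem \ref{main}(1)}]\label{part1}
$\rho_X\le\bigl(2+\frac1{i-1}\bigr)\delta+s+u$.
\end{cor}

\begin{proof}
Every ray of a maximal birational face $\Phi_0$ is divisorial or small. So $\dim\Phi_0\le\frac{i}{i-1}\delta+s$ by Proposition \ref{bir}, and Proposition \ref{flag} gives the result.
\end{proof}

It remains to bound $u$ when there are no small contractions. We now use the graph of all rays of $X$. Each ray of fiber type is a terminal class by itself. The other terminal classes consist of divisorial rays, and we call them \emph{divisorial}.

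\begin{lem}\label{common}
Assume that $X$ has no small contractions. Then one can choose a ray in each divisorial terminal class so that their exceptional divisors have a common point.
\end{lem}

\begin{proof}
We choose the rays one at a time. Let $Z\ne\emptyset$ be the intersection of the divisors already chosen, and let $K$ be the next class. Put $\mathscr E:=\{E_R\mid R\in K\}$. We must show that $Z$ meets a member of $\mathscr E$.

The effective $\mathbb R$-divisors $N$ supported on $\mathscr E$ such that $-K_X-N$ is nef form a rational polytope. It contains $0$, and it is bounded because $N\cdot(-K_X)^{n-1}\le(-K_X)^n$. Choose a rational point $N$ at which the sum of the coefficients is largest, and put $D:=-K_X-N$.

Suppose that $D$ is big. Take $E\in\mathscr E$ and a small rational number $\varepsilon>0$. We can write
$$D-\varepsilon E\sim_{\mathbb Q}M+N'+N'',$$
where a multiple of $M$ has no fixed components, $N'\ge0$ is supported on $\mathscr E$, and $N''\ge0$ has no component in $\mathscr E$. The divisor $M$ is nef because no ray is small. Thus $D-\varepsilon E-N'\sim_{\mathbb Q}M+N''$ is non-negative on the rays of $K$. On every other ray it agrees with $-K_X$. So it is nef, which contradicts the choice of $N$.

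Hence $D$ defines a contraction $\psi$ of fiber type, and all rays contracted by $\psi$ belong to $K$. The divisors already chosen vanish on these rays, so $Z$ is a union of fibers of $\psi$. Every fiber contains a curve $C$, and $N\cdot C=-K_X\cdot C>0$. Therefore $Z$ meets the support of $N$.
\end{proof}

\begin{prop}\label{fiber}
Assume that $X$ has no small contractions and no direct factor $\PP^{i-1}$. Let $V$ be the span of the rays of fiber type. Then $\dim V\le2\delta$.
\end{prop}

\begin{proof}
We use Construction \ref{const}, with $\mathscr S$ the set of divisors chosen in Lemma \ref{common}. Every ray is admissible. A ray outside the divisorial terminal classes is neutral; in particular, all rays of fiber type are neutral. Let $\A$ be maximal among the visible sets with
$$2e(\A)\ge\dim(\spn\A\cap V),$$
and put $W:=\spn\A$. By \eqref{bound}, it suffices to prove that $V\subset W$. Maximality has the following consequence.
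\begin{itemize}
\item[$(*)$] No visible set $\A'$ obtained by adding at most two rays to $\A$ satisfies $e(\A')>e(\A)$.
\end{itemize}

\begin{claim}\label{c3}
If $R$ is divisorial and $E_R$ does not vanish on $V$, then $R$ is available for $\A$.
\end{claim}

Choose a ray $Q$ of fiber type with $R\to Q$. Then $R$ is in no terminal class, so it is neutral and $g_R\ge i$. Suppose that $E_R$ vanishes on $W$. Then neither $Q$ nor $R$ lies in $W$. By Lemma \ref{add}, the set $\A\cup\{Q\}$ is visible and $e(\A\cup\{Q\})\ge e(\A)$. The ray $R$ is available for this set, so $\A':=\A\cup\{Q,R\}$ is visible.

If $R\not\subset W+\spn Q$, then $e(\A')>e(\A)$ by Lemma \ref{add}(2). Otherwise $\dim\spn{\A'}=\dim W+1$. By Lemma \ref{add}(1), for each $x\in\Sigma$ the set $\Sigma\cap[x]_{\A'}$ contains a subvariety $F$ of a fiber of $\varphi_R$ with $\dim F\ge i$. Since $R\not\subset W$, Lemma \ref{chain}(2) for $F$ and $\A$ gives $d(\A')\ge d(\A)+i$. So again $e(\A')>e(\A)$. This contradicts $(*)$ and proves Claim \ref{c3}.

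\begin{claim}\label{c4}
Every ray is available for $\A$.
\end{claim}

An available ray $R'$ lies in $W+V$. Otherwise, adding it to $\A$ would neither change $W\cap V$ nor lower $e(\A)$, contrary to maximality. Now suppose that $R\to R'$ and that $R'$ is available. Then $E_R$ is non-zero on $W$ or on $V$, so $R$ is available, by definition or by Claim \ref{c3}. Every ray has a path to a ray of fiber type or to a ray whose divisor is in $\mathscr S$. Claim \ref{c4} follows.

\smallskip
Finally, suppose that some ray $Q$ of fiber type does not lie in $W$. By Lemma \ref{add} and $(*)$, it is short. By Lemma \ref{twist} and $(*)$, the class $\xi_Q$ vanishes on $W$. Since $X$ has no factor $\PP^{i-1}$, Lemma \ref{product} gives a ray $R$ with $\xi_Q\cdot R<0$. Then $R\not\subset W$. By Claim \ref{c4} and Lemma \ref{add}, the sets $\A\cup\{R\}$ and $\A':=\A\cup\{R,Q\}$ are visible, and $e(\A\cup\{R\})\ge e(\A)$.

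\smallskip
\emph{Case 1: $Q\not\subset W+\spn R$.} Lemma \ref{twist}, applied to $\A\cup\{R\}$, gives $e(\A')>e(\A)$.

\smallskip
\emph{Case 2: $Q\subset W+\spn R$.} Then $\dim\spn{\A'}=\dim W+1$. Let $x\in\Sigma$. Take a subvariety $F\subset\Sigma\cap[x]_{\A'}$ of a fiber of $\varphi_R$ with $\dim F\ge i-1$. By Lemma \ref{chain}(2), the set $[F]_\A$ contains a subvariety $Y$ with
$$\dim Y\ge d(\A)+i-1.$$
The class $-\xi_Q$ vanishes on $W$ and is nef on $F$, so it is nef on $Y$ by Lemma \ref{chain}(1). Hence $Y$ contains no curve of $Q$. Lemma \ref{chain}(2) for $Y$ and $\{Q\}$ now gives
$$\dim[x]_{\A'}\ge\dim[Y]_{\{Q\}}\ge d(\A)+2(i-1)\ge d(\A)+i .$$
Thus $e(\A')>e(\A)$.

\smallskip
Both cases contradict $(*)$. Hence $V\subset W$.
\end{proof}

\begin{cor}[{Theorem \ref{main}(2) and (3)}]
Assume that $X$ has no small contractions. Then $X\cong(\PP^{i-1})^k\times Y$ with $\dim Y\le(4i-2)\delta$ and $\rho_Y\le5\delta$. If all rays of $X$ are of fiber type, then $\dim Y\le(2i-1)\delta$ and $\rho_Y\le2\delta$.
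\end{cor}

\begin{proof}
Write $X\cong(\PP^{i-1})^k\times Y$ with $k$ maximal. We may assume that $Y$ is not a point. Then $Y$ is a Fano manifold without small contractions, $i_Y\ge i$, and
$$\dim Y=(i-1)\rho_Y+\delta .$$
On $Y$ we have $s=0$, and $u\le2\delta$ by Lemma \ref{extremal} and Proposition \ref{fiber}. Corollary \ref{part1} yields
$$\rho_Y\le\Bigl(4+\frac1{i-1}\Bigr)\delta\le5\delta,\qquad\text{and so}\qquad\dim Y\le(4i-2)\delta .$$
If all rays of $X$ are of fiber type, the same is true of $Y$. Proposition \ref{fiber} then gives $\rho_Y\le2\delta$, and hence $\dim Y\le(2i-1)\delta$.
\end{proof}

\end{document}
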